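\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}

\begin{document}

\title[Poisson approximation in a scale-free network]{A Short Proof of Poisson Approximation in the Scale-free Random Connection Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Jhawar proved that, in the connectivity regime, the number of vertices of degree $k$ in the scale-free random connection model on the $d$-dimensional torus has a Poisson limit. We give a short proof. Stein's method bounds the error in terms of the probability that two vertices have at most $2k$ neighbours between them. The inequality $2uv\le u^2+v^2$ shows that any two vertices together have, on average, at least as many neighbours as one vertex of weight $2$, and this makes the probability small enough. The decay exponent $\alpha$ and the tail exponent $\beta$ of the weights need only satisfy $\min\{\alpha,\alpha\beta\}>d$, whatever the value of $k$. The same inequality yields the limiting probability that the graph is connected.
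\end{abstract}

\maketitle

\section{Introduction}

Many large networks combine short paths and clustering with heavy-tailed degrees. Scale-free percolation, introduced on the lattice by Deijfen, van der Hofstad and Hooghiemstra \cite{DHH} and in the continuum by Deprez and W\"uthrich \cite{DW}, is a spatial model with all three features. Its vertices carry Pareto weights with exponent $\beta$. The probability of an edge grows with the weights of its endpoints and decays like the power $-\alpha$ of its length.

When the mean degree of a spatial random graph is logarithmic in its size, vertices of small degree are rare and one expects their number to be nearly Poisson. For isolated vertices in models without weights, results of this kind were obtained by Mao and Anderson \cite{MA} and Penrose \cite{Pen16}. Penrose \cite{Pen18} treated vertices of any fixed degree on a general state space by Stein's method. He assumed that the connection function is bounded away from one and that all vertices have comparable mean degrees. Both assumptions fail in the scale-free model.

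Iyer and Jhawar \cite[Theorem 3.2]{IJ} proved the Poisson limit for the number of vertices of degree $k$ in the scale-free model in dimension $d\ge2$, provided that
\begin{equation}\label{eq:IJ}
\alpha>d,\qquad \beta>1,\qquad \alpha\beta>\max\{2d,\ (k+1)d,\ (2k+3)(\alpha-d)\}.
\end{equation}
(We quote the arXiv version of \cite{IJ} throughout.) They use Penrose's coupling, which adds or deletes neighbours of a vertex until exactly $k$ remain. This produces four error terms. The hardest is handled by an estimate on annuli together with a truncation of the weights, which is the source of the last condition in \eqref{eq:IJ}. Hirsch, Jahnel, Jhawar and Juh\'asz \cite{HJJJ} later proved a process-level analogue for weights that can be arbitrarily close to zero, using truncations and a functional Poisson approximation theorem.

Our proof has two steps. First, we compare the graph, with and without an added vertex $x$, to the subgraph induced by the non-neighbours of $x$. That subgraph is independent of the degree of $x$, so no conditioned graph has to be constructed, and we obtain a single error integral (Theorem~\ref{thm:stein}). Second, we bound the mean size of the union of two neighbourhoods from below, uniformly in the positions and weights of the two vertices (Lemma~\ref{lem:pair}). Under \eqref{eq:IJ} it then remains only to count paths of length at most two. The proof of the theorem of Iyer and Jhawar is complete at \eqref{eq:done}. The rest of the paper removes the extra conditions on the parameters and shows that isolated vertices are the only obstacle to connectivity, a question left open in \cite{IJ}.

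Several ingredients are borrowed. The combination of Stein's equation with the Mecke formula, and the splitting of the process into neighbours and non-neighbours, come from \cite{Pen18} and are also used in \cite{IJ}. Comparing a count with a nearby count that is independent of a given indicator goes back to Chen \cite{Chen}. Wilsher, Dettmann and Ganesh \cite{WDG20} integrate the mean number of common neighbours by Tonelli's theorem, as we do, in a variance calculation for a model without weights. To our recollection, their sequel \cite{WDG23} bounds the overlap of two neighbourhoods by the Cauchy--Schwarz inequality, and Lemma~\ref{lem:pair} is a version of that device. It is especially effective here because squaring the probability of a non-edge amounts to doubling a weight.

\section{The scale-free random connection model}

Let $d\ge1$ and $\alpha,\beta,\eta>0$. Let $S=(-\frac12,\frac12]^d$ be the unit torus, and let $W$ satisfy $P(W>w)=w^{-\beta}$ for $w\ge1$. We regard a vertex as a point $x$ of $\bX=S\times[1,\infty)$, consisting of a position and a weight $w_x$. We write $d(x,y)$ for the toroidal distance between the positions of $x$ and $y$. Let $\cP_s$ be a Poisson process on $\bX$ whose intensity measure $\mu$ is $s$ times the product of Lebesgue measure and the law of $W$. Given $r_s>0$, the graph $G(\cP_s,r_s)$ joins each pair of distinct points $x,y\in\cP_s$ independently with probability
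\begin{equation}\label{eq:g}
g(x,y)=1-\exp\left(-\eta\, w_xw_y\Big(\frac{r_s}{d(x,y)}\Big)^{\alpha}\right).
\end{equation}

\section{Statements of main results}

Suppose that $\min\{\alpha,\alpha\beta\}>d$, let $\theta_d$ be the volume of the unit ball, and put
\begin{equation}\label{eq:c0}
c_0:=\int_{\bR^d}E\big[1-e^{-\eta W|y|^{-\alpha}}\big]\,dy
=\theta_d\,\eta^{d/\alpha}\,\Gamma\Big(1-\frac d\alpha\Big)\frac{\alpha\beta}{\alpha\beta-d}.
\end{equation}
To evaluate the integral, let $T$ be a standard exponential variable independent of $W$. The integrand is $P(|y|^\alpha\le \eta W/T)$, so the integral is $\theta_dE[(\eta W/T)^{d/\alpha}]$. The constant $c_0$ of \cite{IJ} is the same integral. Its value is printed there with $2\pi/d$ in place of $\theta_d$, which is right for $d=2$ and should be read as \eqref{eq:c0} in other dimensions.

Fix an integer $k\ge0$ and $\xi\in\bR$. For large $s$ define $r_s$ by
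\begin{equation}\label{eq:scaling}
c_0\,s\,r_s^d=\log s+(k-1)\log\log s+\xi+\log\frac{\alpha\beta}{k!\,d}.
\end{equation}
Write $D_k(G)$ for the number of vertices of degree $k$ in a graph $G$, and set $D_k=D_k(G(\cP_s,r_s))$. Let $Po(t)$ denote a Poisson variable with mean $t$, and $d_{TV}$ the total variation distance. All limits are as $s\to\infty$.

\begin{thm}\label{thm:mean}
If $\min\{\alpha,\alpha\beta\}>d$ and $r_s$ is given by \eqref{eq:scaling}, then $E[D_k]\to e^{-\xi}$.
\end{thm}

The next theorem is the main one. Its hypothesis is weaker than \eqref{eq:IJ}, and says exactly that the integral defining $c_0$ is finite.

\begin{thm}\label{thm:main}
If $\min\{\alpha,\alpha\beta\}>d$ and $r_s$ is given by \eqref{eq:scaling}, then $D_k$ converges to $Po(e^{-\xi})$ in total variation, and hence in distribution. Moreover,
\begin{equation}\label{eq:rate}
d_{TV}\big(D_k,Po(E[D_k])\big)\le s^{\,1-\min\{2^{d/\alpha},\ \alpha\beta/d\}+o(1)}.
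\end{equation}
\end{thm}

Our last result concerns connectivity.

\begin{thm}\label{thm:conn}
If $\min\{\alpha,\alpha\beta\}>d$ and $r_s$ is given by \eqref{eq:scaling} with $k=0$, then
\[
P\big(G(\cP_s,r_s)\text{ is connected}\big)\to\exp(-e^{-\xi}).
\]
\end{thm}

The probability of connectivity increases with the scaling parameter. Letting $\xi\to\infty$, we see that it tends to one for any $\hat r_s$ with $c_0s\hat r_s^d\ge\log s$. This contains \cite[Theorem 3.3]{IJ}, where $\kappa s\hat r_s^d=\gamma\log s$, the constant $\gamma$ exceeds a threshold larger than one, and $\kappa<c_0$ is the integral in \eqref{eq:c0} restricted to the unit ball.

\section{Proofs}

We write
\[
a=d/\alpha\in(0,1),\qquad \tau=\alpha\beta/d>1,\qquad L=c_0sr_s^d\sim\log s.
\]
Then $P(W^a>t)=t^{-\tau}$ for $t\ge1$, so $E[W^{ap}]<\infty$ for $p<\tau$. The function $F_j(t)=P(Po(t)\le j)$ decreases in $t$ and is at most $(1+t)^je^{-t}$. Hence, for any constant $c>0$,
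\begin{equation}\label{eq:tail}
F_j(t)\le s^{-c+o(1)}\qquad\text{if } t\sim c\log s\ \text{ and }\ j=o(\log s/\log\log s).
\end{equation}

We use the marking and thinning theorems for Poisson processes \cite[Chapter 5]{LP} and the Mecke formula \cite[Theorems 4.1 and 4.4]{LP}. Let $G$ be a random connection graph on a Poisson process $\cP$ with intensity measure $\mu$. Let $G^x$ be obtained by adding a vertex $x$ and drawing its edges independently by the same rule. After averaging over the edges, the Mecke formula reads
\[
E\sum_{x\in\cP}h(x,G)=\int E[h(x,G^x)]\,\mu(dx)
\]
for nonnegative or integrable $h$. The same identity holds for sums over ordered tuples of distinct vertices, with the corresponding power of $\mu$.

\subsection{Proof of Theorem~\ref{thm:mean}}

The degree of an added vertex $x$ of weight $w$ is Poisson with mean $\lambda(w)=\int g(x,y)\,\mu(dy)$. Let $\lambda_\ell(w)$ be the same integral restricted to $d(x,y)<\ell$. Both increase with $w$, and neither depends on the position of $x$.

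\begin{lem}\label{lem:degree}
We have $\lambda_\ell(w)\le\lambda(w)\le Lw^a$ for all $w\ge1$. There are constants $C,\delta>0$ such that
\[
\lambda_\ell(w)\ge Lw^a-CL\,(r_s/\ell)^\delta\qquad\text{for } 1\le w\le2,\quad 0<\ell\le\tfrac12.
\]
\end{lem}

\begin{proof}
By scaling and \eqref{eq:c0},
\[
s\int_{\bR^d}E\big[1-e^{-\eta wW(r_s/|y|)^\alpha}\big]\,dy=Lw^a.
\]
Restricting the integral to $S$ gives $\lambda(w)$, and restricting it to $|y|<\ell$ gives $\lambda_\ell(w)$. Fix $b$ with $a<b<\min\{1,\beta\}$. Since $1-e^{-t}\le t^b$ for $t\ge0$, the region $|y|\ge\ell$ contributes, for $w\le2$, at most
\[
s\,(2\eta r_s^\alpha)^b\,E[W^b]\int_{|y|\ge\ell}|y|^{-\alpha b}\,dy=CL\,(r_s/\ell)^{\alpha b-d}.\qedhere
\]
\end{proof}

Taking $\ell=\frac12$ gives
\begin{equation}\label{eq:lambda}
\lambda(w)=Lw^a+o(1)\qquad\text{uniformly for }1\le w\le2.
\end{equation}
By the Mecke formula, $E[D_k]=\frac{s}{k!}E[\lambda(W)^ke^{-\lambda(W)}]$. The event $\{W>2\}$ contributes at most $sF_k(\lambda(2))\le s^{1-2^a+o(1)}$, which tends to zero. On $\{W\le2\}$ we use \eqref{eq:lambda} and substitute $W^a=1+u/L$. The contribution of this event is
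\[
(1+o(1))\,\frac{\tau sL^{k-1}e^{-L}}{k!}\int_0^{(2^a-1)L}\Big(1+\frac uL\Big)^{k-\tau-1}e^{-u}\,du .
\]
By \eqref{eq:scaling} the fraction in front equals $e^{-\xi}(L/\log s)^{k-1}$, which tends to $e^{-\xi}$. The integrand is at most $2^ke^{-u}$, so the integral tends to one by dominated convergence. \qed

\subsection{A Poisson approximation bound by Stein's method}

In this subsection $\mu$ may be any finite diffuse measure on $\bX$, and $g\colon\bX^2\to[0,1]$ any symmetric measurable function. Let $G$ be the resulting graph on the Poisson process $\cP$. Suppose that two vertices $x,z$ are added to $G$. Let $q(x,z)$ be the probability that they are joined by a path of length at most two. The number of points of $\cP$ adjacent to at least one of them is Poisson with mean
\[
\Lambda(x,z)=\int\big[1-(1-g(x,y))(1-g(z,y))\big]\,\mu(dy).
\]

\begin{thm}\label{thm:stein}
If $D=D_k(G)$ and $\nu=E[D]>0$, then
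\begin{equation}\label{eq:stein}
d_{TV}(D,Po(\nu))\le2\iint q(x,z)\,F_{2k}(\Lambda(x,z))\,\mu(dx)\,\mu(dz).
\end{equation}
\end{thm}

\begin{proof}
By \cite[Lemma 1.1.1]{BHJ}, for each set $U$ of nonnegative integers there is a bounded function $f$ such that $|f(i+1)-f(i)|\le1$ for $i\ge1$ and
\[
\nu f(i+1)-if(i)=1_U(i)-P(Po(\nu)\in U),\qquad i\ge0.
\]
It therefore suffices to bound $|E[Df(D)-\nu f(D+1)]|$. Let $I_x$ be the indicator that $x$ has degree $k$ in $G^x$, and let $p_x=E[I_x]$. By the Mecke formula,
\begin{equation}\label{eq:mecke}
E[Df(D)-\nu f(D+1)]=\int\Big(E[I_xf(D_k(G^x))]-p_xE[f(D+1)]\Big)\,\mu(dx).
\end{equation}

Let $H_x$ be the subgraph of $G$ induced by the points not adjacent to $x$. By the thinning theorem, $H_x$ is independent of $I_x$. Call $z\in\cP$ \emph{bad} if it is within graph distance two of $x$ in $G^x$ and has at most $k$ neighbours in $H_x$. Let $B_x$ be the number of bad points. A point at graph distance more than two from $x$ has the same degree in $H_x$, $G$ and $G^x$. A point with more than $k$ neighbours in $H_x$ is a vertex of degree $k$ in none of these graphs. Hence
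\[
|D_k(G^x)-I_x-D_k(H_x)|\le B_x,\qquad |D-D_k(H_x)|\le B_x.
\]
On the right of \eqref{eq:mecke}, replace both arguments of $f$ by $D_k(H_x)+1$. The two terms then cancel by independence, and the cost of the replacement gives
\begin{equation}\label{eq:bad}
d_{TV}(D,Po(\nu))\le\int\big(E[I_xB_x]+p_xE[B_x]\big)\,\mu(dx).
\end{equation}

To count bad points, add a second vertex $z$, and let $J$ be the indicator of the edge $xz$. Let $N_1$, $N_2$ and $N_{12}$ count the points of $\cP$ adjacent to $x$ only, to $z$ only, and to both. These four variables are independent, again by thinning. Put
\[
A=\{N_1+N_2+N_{12}\le2k\},\qquad R=\{J+N_{12}\ge1\},
\]
so that $P(A)=F_{2k}(\Lambda(x,z))$ and $P(R)=q(x,z)$. The vertex $z$ is bad exactly when $R$ occurs and $N_2\le k$. By the Mecke formula and independence,
\begin{align*}
E[I_xB_x]&=\int P(N_1+N_{12}+J=k,\ N_2\le k,\ R)\,\mu(dz)\le\int P(A\cap R)\,\mu(dz),\\
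p_xE[B_x]&=\int P(N_1+N_{12}=k)\,P(N_2\le k)\,P(R)\,\mu(dz)\le\int P(A)P(R)\,\mu(dz).
\end{align*}
Finally, $P(A\cap R^c)=P(N_1+N_2\le2k)P(R^c)\ge P(A)P(R^c)$, so $P(A\cap R)\le P(A)P(R)$. Substituting in \eqref{eq:bad} proves \eqref{eq:stein}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We return to the connection function \eqref{eq:g}. By Theorem~\ref{thm:mean} and the bound $d_{TV}(Po(t),Po(t'))\le|t-t'|$, it suffices to prove \eqref{eq:rate}.

\begin{lem}\label{lem:pair}
For all $x,z\in\bX$ we have $\Lambda(x,z)\ge\lambda(2)$.
\end{lem}

\begin{proof}
Let $x',z'$ have the same positions as $x,z$ and weight $2$. Since $w_x\ge1$, \eqref{eq:g} gives $(1-g(x,y))^2\le1-g(x',y)$, and likewise for $z$. As $uv\le\frac12(u^2+v^2)$,
\begin{equation}\label{eq:pair}
1-(1-g(x,y))(1-g(z,y))\ge\tfrac12\big(g(x',y)+g(z',y)\big).
\end{equation}
Now integrate over $y$.
\end{proof}

By the union bound, $q(x,z)\le g(x,z)+\int g(x,y)g(y,z)\,\mu(dy)$. Tonelli's theorem gives
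\begin{equation}\label{eq:paths}
\iint q(x,z)\,\mu(dx)\,\mu(dz)\le s\,E[\lambda(W)+\lambda(W)^2].
\end{equation}

\medskip\noindent\textbf{The case $\alpha\beta>2d$.}
Here $E[W^{2a}]<\infty$, so the right side of \eqref{eq:paths} is $O(sL^2)$ by Lemma~\ref{lem:degree}. Since $\lambda(2)\sim2^a\log s$, Theorem~\ref{thm:stein}, Lemma~\ref{lem:pair} and \eqref{eq:tail} yield
\begin{equation}\label{eq:done}
d_{TV}\big(D_k,Po(E[D_k])\big)\le O(sL^2)\,F_{2k}(\lambda(2))\le s^{1-2^a+o(1)}.
\end{equation}
This proves the theorem for $\alpha\beta>2d$, and in particular under \eqref{eq:IJ}.

\medskip\noindent\textbf{The case $d<\alpha\beta\le2d$.}
Choose $\ell\sim r_s\log\log s$. By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:local}
\lambda_\ell(1)\sim\log s,\qquad\lambda_\ell(2)\sim2^a\log s.
\end{equation}
The pairs with $d(x,z)<2\ell$ have $\mu\otimes\mu$-measure $s^{1+o(1)}$. Since $q\le1$, Lemma~\ref{lem:pair} shows that they contribute at most $s^{1-2^a+o(1)}$ to \eqref{eq:stein}.

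For the other pairs, the open balls of radius $\ell$ about $x$ and $z$ are disjoint. Hence $\Lambda(x,z)\ge2\lambda_\ell(1)$, and $F_{2k}(\Lambda(x,z))\le s^{-2+o(1)}$ uniformly over these pairs. Fix $p\in(1,\tau)$. Since $\lambda\le\mu(\bX)=s$, we have $\lambda^2\le s^{2-p}\lambda^p$, so the right side of \eqref{eq:paths} is at most $s^{3-p+o(1)}$. These pairs therefore contribute at most $s^{1-p+o(1)}$. Letting $p\uparrow\tau$ gives \eqref{eq:rate}. \qed

\subsection{Proof of Theorem~\ref{thm:conn}}

By Theorem~\ref{thm:main}, $P(D_0=0)\to\exp(-e^{-\xi})$. It suffices to show that, with probability tending to one, the graph has at least two vertices and at most one component that contains an edge. We follow a component from cell to cell, as is usual for geometric graphs (compare \cite{Pen16}).

Choose $\ell\sim r_s\log\log s$ with $1/\ell$ an integer, and divide $S$ into cubic cells of side $\ell$. Two cells \emph{touch} if their closures meet in the torus, so that each cell touches $3^d$ cells, itself included. The mean number of vertices in a cell is $n=s\ell^d\sim c_0^{-1}(\log s)(\log\log s)^d$. For large $s$ we have $n\ge2\log s$, and there are at most $s$ cells. Put $m=\lceil(\log s)^{2/3}\rceil$ and $M=2\cdot3^dm$. We claim that each of the following holds with probability tending to one.
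\begin{enumerate}
\item[(i)] Every cell contains at least $2m$ vertices.
\item[(ii)] If cells $Q,Q'$ touch, any $m$ vertices in $Q$ and any $m$ other vertices in $Q'$ have an edge between them.
\item[(iii)] For every edge $xz$, at least $M$ vertices within distance $\ell$ of $\{x,z\}$ are adjacent to $x$ or $z$.
\end{enumerate}

By \eqref{eq:tail}, (i) fails with probability at most $sF_{2m}(2\log s)\le s^{-1+o(1)}$.

Vertices in touching cells are at distance at most $2\sqrt d\,\ell$ and have weights at least one. By the Mecke formula, (ii) fails with probability at most
\[
3^ds\,n^{2m}\exp\left(-\eta m^2\Big(\frac{r_s}{2\sqrt d\,\ell}\Big)^\alpha\right).
\]
This tends to zero, because $n^{2m}=s^{o(1)}$ and $m^2(r_s/\ell)^\alpha\sim(\log s)^{4/3}(\log\log s)^{-\alpha}$.

For two added vertices $x,z$, the number of points of $\cP_s$ counted in (iii) is Poisson and is independent of the edge $xz$. Integrating \eqref{eq:pair} over the points within distance $\ell$ of $\{x,z\}$ shows that its mean is at least $\lambda_\ell(2)$. By the Mecke formula, \eqref{eq:tail} and \eqref{eq:local}, (iii) fails with probability at most
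\[
s\,E[\lambda(W)]\,F_M(\lambda_\ell(2))\le s^{1-2^a+o(1)}.
\]
This proves the claim.

Assume (i)--(iii), and let $K$ be a component that contains an edge. The vertices supplied by (iii) belong to $K$ and lie in at most $2\cdot3^d$ cells, so $K$ has at least $m$ vertices in some cell $Q$. If $Q'$ touches $Q$, then by (ii) fewer than $m$ vertices of $Q'$ lie outside $K$. By (i), $K$ contains more than half of the vertices of $Q'$, and in particular at least $m$ of them. Repeating this step, we find that $K$ contains more than half of the vertices of every cell. At most one component can do so. \qed

\end{document}
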